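\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YD}{\mathcal{YD}^H_H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kl}{{}_\varepsilon k}
\newcommand{\kr}{k_\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gldim}
\DeclareMathOperator{\lgd}{l.gldim}
\DeclareMathOperator{\rgd}{r.gldim}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\lG}{l.Ggldim}
\DeclareMathOperator{\rG}{r.Ggldim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
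\theoremstyle{remark}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Homological dimensions of braided Hopf algebras]{Homological dimensions of braided Hopf algebras beyond the cosemisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon and Nguyen proved that five homological dimensions agree for a Hopf algebra $A$ in the category of comodules over a cosemisimple coquasitriangular Hopf algebra $H$. We determine what remains true without cosemisimplicity. The Gorenstein versions of the five dimensions always agree. For the classical dimensions we work in any Yetter--Drinfeld category. The trivial left and right modules have the same projective dimension $d$, the two global dimensions are equal, and the global and Hochschild dimensions each belong to $\{d,\infty\}$. All five equal $d$ when $H$ has finite homological dimension as an algebra or as a coalgebra. The infinite values do occur. Over every field the quadric cone is a braided Hopf algebra with $d=2$ and infinite global dimension, and over every imperfect field there is a braided Hopf algebra of global dimension $3$ and infinite Hochschild dimension.
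\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a field $k$ has a left and a right global dimension. Both are bounded by the Hochschild cohomological dimension $\cd(A)$, the projective dimension of $A$ as a bimodule. These numbers are hard to compute in general. An augmentation $\varepsilon$ of $A$ provides two more accessible ones, the projective dimensions of the trivial modules, and one would like to know when
\begin{equation}\label{eq:five}
\cd(A)=\lgd(A)=\rgd(A)=\pd_A(\kl)=\pd_{A^\op}(\kr).
\end{equation}
This holds for ordinary Hopf algebras (see \cite{GK93} and the appendix of \cite{WYZ17}). Two extensions of that fact are the starting point of this paper.
\begin{enumerate}
\item Bichon and Nguyen \cite[Theorem 3.5]{BN} proved \eqref{eq:five} for a Hopf algebra $A$ in the braided category $\MM^H$ of comodules over a \emph{cosemisimple} coquasitriangular Hopf algebra $H$.
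\item Ren and Zhu \cite{RZ} proved, for an ordinary Hopf algebra with bijective antipode, the analogue of \eqref{eq:five} for Gorenstein projective dimensions:
\begin{equation}\label{eq:Gfive}
\Gcd(A)=\lG(A)=\rG(A)=\Gpd_A(\kl)=\Gpd_{A^\op}(\kr).
\end{equation}
\end{enumerate}

The obvious question is whether cosemisimplicity can be removed from the first result. We show that it cannot (Theorem \ref{thm:examples}). Over any field, the coordinate algebra of the quadric cone is a Hopf algebra in $\MM^H$ for an $8$-dimensional cotriangular Hopf algebra $H$, and its counit is a smooth point. So the trivial module has projective dimension $2$, while the global dimension is infinite. The weaker equality $\cd(A)=\gd(A)$ also fails, over every imperfect field.

The statement that holds without any hypothesis is the Gorenstein one. Our main result (Theorem \ref{thm:gorenstein}) is that \eqref{eq:Gfive} is true for every Hopf algebra $A$ in $\MM^H$ and every coquasitriangular $H$. It is also true for Hopf algebras with bijective antipode in the Yetter--Drinfeld category $\YD$, and for quantum homogeneous spaces. Here $H$ always has bijective antipode, so that $\YD$ is braided.

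We then return to the classical dimensions, for an arbitrary Hopf algebra $A$ in $\YD$. We prove (Theorem \ref{thm:dichotomy}) that
\[\pd_A(\kl)=\pd_{A^\op}(\kr)\le\lgd(A)=\rgd(A)\le\cd(A),\]
and that an inequality is strict only if its right-hand side is infinite. We also prove (Theorem \ref{thm:equal}) that \eqref{eq:five} holds if $H$ has finite global dimension, or if the trivial $H$-comodule has finite injective dimension. The theorem of Bichon and Nguyen is the case where $A$ lies in $\MM^H$ and this injective dimension is $0$. The new cases include Yetter--Drinfeld modules over arbitrary group algebras, and comodules over $\mathcal O_q(\mathrm{SL}_2)$ at roots of unity. One question is left open: we do not know whether $\cd(A)=\gd(A)$ always holds over a perfect field. It does when $A$ is finite over an affine central subalgebra (Proposition \ref{prop:perfect}).

The proofs replace the separable functors of \cite{BN} by embeddings of $A$ into bimodules of finite projective dimension. These are modelled on the embeddings of the trivial module used by Emmanouil and Talelli \cite{ET} for groups and by Ren and Zhu for Hopf algebras. We build them from the bosonization of $A$. The idea of studying a coideal subalgebra through its ambient Hopf algebra comes from Kr\"ahmer \cite{Kra12}, and is applied to bosonizations in \cite[Section 5.4]{BN}. An equality that holds exactly when both sides are finite also appears in the problem of monoidal invariance of the global dimension \cite{Zhu,RZ,Bi26}. Gorenstein properties of noetherian PI braided Hopf algebras are studied in \cite{CDX}; our main theorems need no finiteness condition on $A$. Singular curves are known to occur as quantum homogeneous spaces \cite{KT,BT}. The new feature of our singular examples is that they are themselves braided Hopf algebras.

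Section \ref{sec:prelim} fixes notation and recalls the results we use. Section \ref{sec:gor} proves the Gorenstein equalities, Section \ref{sec:classical} treats the classical dimensions, and Section \ref{sec:cone} constructs the counterexamples.

\section{Preliminaries}\label{sec:prelim}

The base field $k$ is arbitrary. Modules are left modules unless stated otherwise, and $B$-bimodules are identified with modules over $B^e=B\otimes B^\op$. We refer to \cite{HS} for braided Hopf algebras and to \cite{KS} for coquasitriangular ones.

\subsection{Projective and Gorenstein projective dimensions}

Let $B$ be an algebra. A $B$-module is \textsl{Gorenstein projective} if it is a module of cycles in an acyclic complex of projective modules that stays acyclic under $\Hom_B(-,Q)$ for every projective $Q$. The minimal length of a resolution of $M$ by such modules is $\Gpd_B(M)$. Its suprema over left and over right modules are $\lG(B)$ and $\rG(B)$, and we put $\Gcd(B)=\Gpd_{B^e}(B)$. We also put
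\[\lambda_B(M)=\inf\{\pd_B(\Lambda)\mid M\text{ is a submodule of }\Lambda\}.\]
We use three known facts.
\begin{itemize}
\item[(G1)] $\Gpd_B(M)\le\pd_B(M)$, with equality if $\pd_B(M)$ is finite \cite[Proposition 2.27]{Holm}.
\item[(G2)] If $\Gpd_B(M)=n$ is finite, then $M$ embeds in a module of projective dimension $n$ \cite[Lemma 2.17]{CFH}. Thus $\lambda_B(M)\le\Gpd_B(M)$.
\item[(G3)] If the finite projective dimensions of $B$-modules are bounded, then every flat $B$-module has finite projective dimension \cite[Proposition 6]{Jen}.
\end{itemize}
The next two lemmas are standard. The first is a form of an argument of Gedrich and Gruenberg \cite{GG}.

\begin{lemma}\label{lem:cores}
Assume that every projective $B$-module has finite injective dimension. If there is an exact sequence $0\to M\to X^0\to X^1\to\cdots$ with $\pd_B(X^i)\le n$ for all $i$, then $\Gpd_B(M)\le n$.
\end{lemma}

\begin{proof}
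Cut the sequence into exact sequences $0\to M^i\to X^i\to M^{i+1}\to0$, with $M^0=M$. Fix a projective resolution of each $M^i$, with $n$-th syzygy $K^i$. The horseshoe lemma gives exact sequences $0\to K^i\to Q^i\to K^{i+1}\to0$, where $Q^i$ is an $n$-th syzygy of $X^i$ and hence is projective. Splice these with a projective resolution of $K^0$ to obtain an acyclic complex of projectives. This complex stays acyclic under $\Hom_B(-,I)$ for $I$ injective, hence for $I$ of finite injective dimension, hence for $I$ projective. So $K^0$ is Gorenstein projective.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $T$ be a $B$-bimodule that is projective as a right module.
\begin{enumerate}
\item For every left module $M$, we have $\pd_B(T\otimes_BM)\le\pd_{B^e}(T)$.
\item For every bimodule $M$ that is projective as a right module, we have $\pd_{B^e}(T\otimes_BM)\le\pd_{B^e}(T)$.
\end{enumerate}
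\end{lemma}

\begin{proof}
A projective bimodule resolution $P_*\to T\to0$ is split exact as a complex of right modules, so it stays exact under $-\otimes_BM$. Each $P_i\otimes_BM$ is a direct summand of a direct sum of copies of $B\otimes M$. This is a free left module in case (1) and a projective bimodule in case (2).
\end{proof}

\subsection{Yetter--Drinfeld modules and bosonization}

Throughout the paper $H$ is a Hopf algebra with bijective antipode. An object of $\YD$ is a right $H$-module and right $H$-comodule $V$ such that
\[(v\leftarrow h)_{(0)}\otimes(v\leftarrow h)_{(1)}=v_{(0)}\leftarrow h_{(2)}\otimes S_H(h_{(1)})v_{(1)}h_{(3)}.\]
The braiding is $v\otimes w\mapsto w_{(0)}\otimes v\leftarrow w_{(1)}$. A coquasitriangular Hopf algebra $(H,\mathbf r)$ has bijective antipode, and the formula $v\leftarrow h=\mathbf r(v_{(1)},h)v_{(0)}$ makes $\MM^H$ a braided subcategory of $\YD$. So Hopf algebras in $\MM^H$ are Hopf algebras in $\YD$.

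Let $A$ be a Hopf algebra in $\YD$. Write $\Delta_A(a)=a_{[1]}\otimes a_{[2]}$ and $A^+=\ker\varepsilon$. The \textsl{bosonization} \cite{Rad85,Maj94} of $A$ is the ordinary Hopf algebra $U=H\#A$, defined on $H\otimes A$ by
\begin{align*}
(h\#a)(h'\#b)&=hh'_{(1)}\#(a\leftarrow h'_{(2)})b,\\
\Delta_U(h\#a)&=(h_{(1)}\#a_{[1](0)})\otimes(h_{(2)}a_{[1](1)}\#a_{[2]}),\\
S_U(h\#a)&=(1\#S_A(a_{(0)}))\,(S_H(ha_{(1)})\#1).
\end{align*}
If $S_A$ is bijective, so is $S_U$. We identify $A$ with the subalgebra $1\#A$, so that $\Delta_U(A)\subset A\otimes U$. The map $\pi:U\to H$, $h\#a\mapsto\varepsilon(a)h$, is a Hopf algebra morphism.

For a right $H$-comodule $X$, let $\Phi(X)$ be the $A$-bimodule $X\otimes A$ with
\[a\,(x\otimes b)\,a'=x_{(0)}\otimes(a\leftarrow x_{(1)})ba'.\]
The functor $\Phi$ is exact and preserves direct sums, and
\[\Phi(k)=A,\qquad\Phi(H)=U,\qquad\Phi(H/k1)=U/A.\]

\begin{lemma}\label{lem:boson}
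Each $\Phi(X)$ is free as a left and as a right $A$-module. Moreover $\pi$ induces an isomorphism of right $U$-modules $\kr\otimes_AU\simeq H$.
\end{lemma}

\begin{proof}
Freeness on the right is clear. The left $A$-linear map
\[A\otimes X\longrightarrow\Phi(X),\qquad a\otimes x\longmapsto x_{(0)}\otimes a\leftarrow x_{(1)},\]
has inverse $x\otimes a\mapsto a\leftarrow S_H^{-1}(x_{(1)})\otimes x_{(0)}$. Since $A^+$ is an $H$-submodule, this map sends $A^+\otimes X$ onto $X\otimes A^+$. For $X=H$ we get $A^+U=\ker\pi$.
\end{proof}

\section{Bimodules over coideal subalgebras and Gorenstein dimensions}\label{sec:gor}

We first give a criterion that bounds the Gorenstein dimensions of an arbitrary algebra. We then verify it for coideal subalgebras, and in particular for braided Hopf algebras.

\subsection{Characteristic bimodules}

\begin{dfn}
Let $B$ be an algebra and let $n\ge0$. A \textsl{left} (resp.\ \textsl{right}) \textsl{$n$-characteristic bimodule} for $B$ is a bimodule $T$ containing $B$ as a sub-bimodule, such that $\pd_{B^e}(T)\le n$ and $T/B$ is projective as a left (resp.\ right) $B$-module.
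\end{dfn}

On the side in question, the inclusion $B\subset T$ then splits and $T$ is projective. A right $n$-characteristic bimodule for $B$ is the same thing as a left one for $B^\op$.

\begin{lemma}\label{lem:silp}
If $B$ has a left $n$-characteristic bimodule, then every projective left $B$-module has injective dimension at most $n$.
\end{lemma}

\begin{proof}
Let $T$ be such a bimodule, let $P_*\to T$ be a projective bimodule resolution of length at most $n$, and let $Q$ be a projective left module. The resolution is split exact as a complex of left modules. So we have an exact sequence
\[0\to\Hom_B(T,Q)\to\Hom_B(P_0,Q)\to\cdots\to\Hom_B(P_n,Q)\to0\]
of left modules, where $B$ acts through its right action on $T$ and on the $P_i$. Each $\Hom_B(P_i,Q)$ is injective. Indeed, it represents the functor $\Hom_B(P_i\otimes_B-,Q)$, which is a direct summand of an exact functor of the form $\Hom_k(W\otimes-,Q)$. So $\Hom_B(T,Q)$ has injective dimension at most $n$.

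Restriction $\Hom_B(T,Q)\to\Hom_B(B,Q)=Q$ is $B$-linear, and it is surjective because $B\subset T$ splits on the left. Since $Q$ is projective, it is a direct summand of $\Hom_B(T,Q)$.
\end{proof}

\begin{prop}\label{prop:char}
If $B$ has a left and a right $n$-characteristic bimodule, then $\lG(B)$, $\rG(B)$ and $\Gcd(B)$ are at most $n$.
\end{prop}

\begin{proof}
Let $T'$ be the left one and $T$ the right one. For every left module $M$, the sequence
\begin{equation}\label{eq:embed}
0\to M\to T\otimes_BM\to(T/B)\otimes_BM\to0
\end{equation}
is exact, and $\pd_B(T\otimes_BM)\le n$ by Lemma \ref{lem:tensor}(1). Iterating, we obtain a coresolution of $M$ by modules of projective dimension at most $n$. Lemmas \ref{lem:silp} and \ref{lem:cores} give $\Gpd_B(M)\le n$. Thus $\lG(B)\le n$, and the same argument for $B^\op$ gives $\rG(B)\le n$.

View $T$ as a $B^\op$-bimodule. Then $T'\otimes T$ is a left $2n$-characteristic bimodule for the algebra $B\otimes B^\op$. Indeed, the tensor product of two projective resolutions bounds its projective dimension by $2n$, and as a left module it is $(B\oplus T'/B)\otimes(B^\op\oplus T/B)$. By Lemma \ref{lem:silp}, projective $B^e$-modules have finite injective dimension.

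Now let $M$ be a bimodule that is projective on the right. Then \eqref{eq:embed} is a sequence of bimodules, and its last term is again projective on the right. By Lemma \ref{lem:tensor}(2), $\pd_{B^e}(T\otimes_BM)\le n$. Starting from $M=B$ and iterating, we obtain a coresolution to which Lemma \ref{lem:cores} applies over $B^e$. Hence $\Gcd(B)\le n$.
\end{proof}

\subsection{Homogeneous algebras}

\begin{dfn}
An augmented algebra $(A,\varepsilon)$ is \textsl{homogeneous} if it is a subalgebra of a Hopf algebra $U$ such that $\Delta_U(A)\subset A\otimes U$, the counit of $U$ restricts to $\varepsilon$, and $U/A$ is projective as a left and as a right $A$-module.
\end{dfn}

Then $U$ is also projective on both sides. The antipode of $U$ is not assumed to be bijective. By Lemma \ref{lem:boson}, every Hopf algebra in $\YD$ is homogeneous, with $U=H\#A$.

\begin{prop}\label{prop:transfer}
Let $A\subset U$ be homogeneous.
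\begin{enumerate}
\item $\pd_{A^e}(U)\le\pd_A(\kl)$.
\item $\lambda_A(\kl)=\lambda_{A^e}(A)$.
\item If $n=\lambda_A(\kl)$ is finite, then $A$ has a right $n$-characteristic bimodule.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Delta_U(u)=u_1\otimes u_2$. If $V$ is an $A$-module and $N$ is a $U$-module, then $V\otimes N$ is an $A$-module under the diagonal action $a(v\otimes m)=a_1v\otimes a_2m$. For $V=A$, the map
\begin{equation}\label{eq:untwist}
A\otimes N\longrightarrow A\otimes N,\qquad a\otimes m\longmapsto a_1\otimes a_2m,
\end{equation}
is an isomorphism from the free module onto the diagonal one. Its inverse is $a\otimes m\mapsto a_1\otimes S_U(a_2)m$.

For an $A$-module $V$, let $L(V)$ be the bimodule $V\otimes U$, with the diagonal left action and with right multiplication on $U$. It is projective as a right module. The functor $L$ is exact and preserves direct sums. For $N=U$ the map \eqref{eq:untwist} is right $A$-linear, so $L(A)\simeq{}_AA\otimes U_A$ is a projective bimodule. Therefore
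\[\pd_{A^e}(L(V))\le\pd_A(V).\]
Since $L(\kl)=U$, this proves (1).

Suppose that $\kl\subset\Lambda$ with $\pd_A(\Lambda)=n<\infty$. Then $A\subset U\subset L(\Lambda)$. The quotients $U/A$ and $L(\Lambda)/U=L(\Lambda/\kl)$ are projective on the right, hence so is $L(\Lambda)/A$. So $L(\Lambda)$ is a right $n$-characteristic bimodule. This proves (3) and the inequality $\lambda_{A^e}(A)\le\lambda_A(\kl)$.

For a bimodule $M$, let $R(M)$ be $M\otimes_AU$ with the left action
\[a\cdot(m\otimes u)=a_1m\otimes uS_U(a_2).\]
The functor $R$ preserves direct sums, and it is exact because ${}_AU$ is projective. The module $R(A\otimes A)$ is the diagonal module $A\otimes N$, where $N=U$ with the action $v\cdot u=uS_U(v)$. It is free by \eqref{eq:untwist}. Therefore $\pd_A(R(M))\le\pd_{A^e}(M)$. Finally $R(A)$ is $U$ with the action $a\cdot u=a_1uS_U(a_2)$, so $k1$ is a submodule isomorphic to $\kl$. An inclusion of bimodules $A\subset M$ thus gives $\kl\subset R(M)$, and $\lambda_A(\kl)\le\lambda_{A^e}(A)$.
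\end{proof}

\begin{prop}\label{prop:cases}
Both $A$ and $A^\op$ are homogeneous in each of the following cases.
\begin{enumerate}
\item[(a)] $A$ is a Hopf algebra in $\MM^H$, with $H$ coquasitriangular.
\item[(b)] $A$ is a Hopf algebra with bijective antipode in $\YD$.
\item[(c)] $A$ is a quantum homogeneous space, that is, a right coideal subalgebra of a Hopf algebra $U$ with bijective antipode, such that $U$ is faithfully flat over $A$ on both sides.
\end{enumerate}
Here $A^\op$ is the ordinary opposite algebra.
\end{prop}

\begin{proof}
We know that $A$ is homogeneous in cases (a) and (b). In case (c), $U$ is a projective generator over $A$ on both sides, by a theorem of Masuoka and Wigner \cite[Theorem 2.1]{MW}. So $1=\sum_if_i(u_i)$ for some $u_i\in U$ and some right $A$-linear maps $f_i:U\to A$. The map $u\mapsto\sum_if_i(u_iu)$ is a right $A$-linear retraction onto $A$, so $U/A$ is projective on the right. The left side is symmetric.

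In cases (b) and (c) the antipode of $U$ is bijective, so $U^\op$ is a Hopf algebra. The inclusion $A^\op\subset U^\op$ shows that $A^\op$ is homogeneous.

In case (a), the algebra $H^\op$ is a coquasitriangular Hopf algebra for $\mathbf r'(h,h')=\mathbf r(h',h)$. The flip of vector spaces identifies the braided category $\MM^{H^\op}$ with the reverse of $\MM^H$, whose tensor product is $(V,W)\mapsto W\otimes V$ and whose braiding is $(V,W)\mapsto c_{W,V}$. A Hopf algebra in a braided category is also one in the reverse category. Hence $A$, with product and coproduct both composed with the flip, is a Hopf algebra in $\MM^{H^\op}$. Its underlying algebra is $A^\op$, which is therefore homogeneous.
\end{proof}

\begin{theorem}\label{thm:gorenstein}
Let $A$ be a Hopf algebra in $\MM^H$, where $H$ is any coquasitriangular Hopf algebra. Then
\[\Gcd(A)=\lG(A)=\rG(A)=\Gpd_A(\kl)=\Gpd_{A^\op}(\kr).\]
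The same equalities hold for every Hopf algebra with bijective antipode in $\YD$, and for every quantum homogeneous space.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cases}, we may apply Proposition \ref{prop:transfer} to $A$ and to $A^\op$. This gives
\[\lambda_A(\kl)=\lambda_{A^e}(A)=\lambda_{A^\op}(\kr).\]
Call this number $n$. By (G2), each of the five dimensions is at least $n$. If $n$ is finite, Proposition \ref{prop:transfer}(3), applied to $A$ and to $A^\op$, provides a right and a left $n$-characteristic bimodule for $A$. By Proposition \ref{prop:char}, each of the five dimensions is then at most $n$.
\end{proof}

\begin{rmq}
For $H=k$ this is the theorem of Ren and Zhu \cite{RZ}, now without the assumption that the antipode is bijective.
\end{rmq}

\section{Global and Hochschild dimensions}\label{sec:classical}

In this section $A$ is any Hopf algebra in $\YD$, with no condition on its antipode, and $U=H\#A$. We need a second family of bimodules. For a right $U$-module $N$, let $\Psi(N)$ be $A\otimes N$ with
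\[a\,(b\otimes m)\,a'=ab\,a'_{[1](0)}\otimes m\,(a'_{[1](1)}\#a'_{[2]}).\]
This is an $A$-bimodule because $\Delta_U$ restricts to an algebra map $A\to A\otimes U$. The functor $\Psi$ is exact, preserves direct sums, and sends $\kr$ to $A$. We view right $H$-modules as $U$-modules through $\pi$ and put $Y=\Psi(H)$. Thus $Y=A\otimes H$, with
\[a\,(b\otimes h)\,a'=ab\,a'_{(0)}\otimes ha'_{(1)}.\]

\begin{prop}\label{prop:four}
We have $\pd_A(\kl)=\pd_{A^\op}(\kr)=\pd_{A^e}(U)=\pd_{A^e}(Y)$.
\end{prop}

\begin{proof}
We prove that
\[\pd_{A^\op}(\kr)\le\pd_{A^e}(U)\le\pd_A(\kl)\le\pd_{A^e}(Y)\le\pd_{A^\op}(\kr).\]

By Lemma \ref{lem:boson}, $U$ is free on the left and $\kr\otimes_AU\simeq H$. As a right $A$-module, the latter is a direct sum of copies of $\kr$. So the first inequality follows from the mirror image of Lemma \ref{lem:tensor}(1). The second is Proposition \ref{prop:transfer}(1).

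For the third, consider the right $A$-linear map $H\otimes A\to Y$, $h\otimes a\mapsto a_{(0)}\otimes ha_{(1)}$. Its inverse is $a\otimes h\mapsto hS_H^{-1}(a_{(1)})\otimes a_{(0)}$, so $Y$ is free on the right. Since $A^+$ is a subcomodule, we also get $YA^+=A^+\otimes H$. Hence $Y\otimes_A\kl$ is a direct sum of copies of $\kl$, and Lemma \ref{lem:tensor}(1) applies.

For the fourth, consider the bimodule map from a free bimodule
\[A\otimes H\otimes A\longrightarrow\Psi(U),\qquad b\otimes h\otimes a\longmapsto ba_{[1](0)}\otimes(ha_{[1](1)}\#a_{[2]}).\]
Identify both sides with $Y\otimes A$ as vector spaces. The map becomes $y\otimes a\mapsto ya_{[1]}\otimes a_{[2]}$, which has inverse $y\otimes a\mapsto yS_A(a_{[1]})\otimes a_{[2]}$. So $\Psi(U)$ is free, and $\Psi$ preserves projectives. The functor $-\otimes_AU$ is also exact and preserves projectives. Since $Y\simeq\Psi(\kr\otimes_AU)$, we obtain $\pd_{A^e}(Y)\le\pd_{A^\op}(\kr)$.
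\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $A$ be a Hopf algebra in $\YD$, and put $d=\pd_A(\kl)$. Then
\[d=\pd_{A^\op}(\kr)\le\lgd(A)=\rgd(A)\le\cd(A),\]
and each of $\gd(A)$ and $\cd(A)$ is equal to $d$ or to $\infty$.
\end{theorem}

\begin{proof}
The first equality is in Proposition \ref{prop:four}. It shows that both global dimensions are at least $d$, and they are at most $\cd(A)$ for any algebra. So we may assume that $d$ is finite.

By Proposition \ref{prop:four} and Lemma \ref{lem:boson}, $U$ is both a left and a right $d$-characteristic bimodule. By Proposition \ref{prop:char}, the numbers $\lG(A)$, $\rG(A)$ and $\Gcd(A)$ are at most $d$. By (G1), a left or right module of finite projective dimension has projective dimension at most $d$, and $\cd(A)\le d$ if $\cd(A)$ is finite. Thus $\lgd(A)$, $\rgd(A)$ and $\cd(A)$ all belong to $\{d,\infty\}$.

Suppose that $\lgd(A)$ is finite. Then every right module has finite flat dimension. By (G3) for $A^\op$, flat right modules have finite projective dimension. Hence all right modules do, and $\rgd(A)=d$. The converse is symmetric.
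\end{proof}

\begin{theorem}\label{thm:equal}
Assume that $H$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] the trivial comodule $k$ has finite injective dimension in $\MM^H$;
\item[(ii)] the algebra $H$ has finite global dimension.
\end{enumerate}
Then every Hopf algebra $A$ in $\YD$ satisfies
\[\cd(A)=\lgd(A)=\rgd(A)=\pd_A(\kl)=\pd_{A^\op}(\kr).\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dichotomy}, it suffices to show that $\cd(A)$ is finite when $d=\pd_A(\kl)$ is finite.

In case (i), apply $\Phi$ to a finite injective resolution $0\to k\to I^0\to\cdots\to I^m\to0$. Each $I^j$ is a direct summand of a direct sum of copies of $H$, and $\Phi(H)=U$. By Proposition \ref{prop:four}, we obtain a finite coresolution of $A$ by bimodules of projective dimension at most $d$.

In case (ii), apply $\Psi$ to a finite projective resolution of the trivial right $H$-module. Since $\Psi(H)=Y$, Proposition \ref{prop:four} shows that we obtain a finite resolution of $A$ by bimodules of projective dimension at most $d$.

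In both cases $\cd(A)$ is finite.
\end{proof}

\begin{ex}
Condition (i) holds for every cosemisimple $H$, coquasitriangular or not. In particular it holds for every group algebra, in any characteristic. Condition (ii) holds for the enveloping algebra of a finite-dimensional Lie algebra, and for the coordinate algebra of a smooth affine algebraic group. It also holds for $\mathcal O_q(\mathrm{SL}_2)$, which has global dimension $3$ for every $q\in k^*$ (see \cite[Section 6]{BN}).
\end{ex}

Recall that a module is of \textsl{type} FP if it has a finite resolution by finitely generated projective modules, and that $A$ is \textsl{smooth} if it is of type FP as a bimodule. The smoothness criterion \cite[Theorem 4.3]{BN} asks for such a resolution of $\kl$ inside the category ${}_A\MM^H$ of Hopf modules. Under the hypotheses of Theorem \ref{thm:equal}, an ordinary resolution is enough.

\begin{cor}\label{cor:smooth}
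Let $H$ be coquasitriangular and satisfy {\rm(i)} or {\rm(ii)}. A Hopf algebra $A$ in $\MM^H$ is smooth if and only if $\kl$ is of type {\rm FP} as an ordinary $A$-module.
\end{cor}

\begin{proof}
If $A$ is smooth, apply $-\otimes_A\kl$ to a finite resolution of $A$ by finitely generated projective bimodules.

Conversely, let $\kl$ be of type FP. We build inductively a resolution of $\kl$ in ${}_A\MM^H$ with terms $A\otimes V_i$, where the $V_i$ are finite-dimensional comodules. At each step the kernel is a finitely generated module by Schanuel's lemma, so it is generated by a finite-dimensional subcomodule. By \cite[Propositions 3.1 and 4.2]{BN}, there is an exact functor ${}_A\MM^H\to{}_A\MM^H_A$ that sends $\kl$ to $A$ and $A\otimes V$ to the free bimodule $A\otimes V\otimes A$. So $A$ has a resolution by finitely generated free bimodules. Since $\cd(A)$ is finite by Theorem \ref{thm:equal}, this resolution can be truncated.
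\end{proof}

We end with a condition on $A$, rather than on $H$, under which the global and Hochschild dimensions agree.

\begin{prop}\label{prop:perfect}
Assume that $k$ is perfect. Let $A$ be a Hopf algebra in $\YD$ that is a finite module over a finitely generated central subalgebra. Then $\cd(A)=\gd(A)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:dichotomy}, it suffices to show that $\gd(A^e)$ is finite when $d=\gd(A)$ is finite. The argument is standard. The algebra $A^e$ is also finite over a finitely generated central subalgebra. So its simple modules are finite-dimensional, and its global dimension is the supremum of their projective dimensions \cite{Rai}.

Let $M$ be a simple bimodule. Let $A_1$ and $A_2$ be the finite-dimensional quotients of $A$ that act faithfully on $M$ on the left and on the right. Their radicals annihilate $M$ by simplicity, so $A_1$ and $A_2$ are semisimple. As $k$ is perfect, $A_1\otimes A_2^\op$ is semisimple too. Hence $M$ is a direct summand of the bimodule $A_1\otimes A_2$, which has projective dimension at most $2d$.
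\end{proof}

\section{Example: the quadric cone as a braided Hopf algebra}\label{sec:cone}

We now show that both inequalities in Theorem \ref{thm:dichotomy} can be strict. The constructions work in every characteristic, including $2$.

\subsection{A symmetric category}

Consider $\Z/2\Z$-graded vector spaces with the signed flip $\tau(v\otimes w)=(-1)^{|v||w|}w\otimes v$. Let $E$ be the exterior algebra on two odd generators $\partial_1,\partial_2$, made into a Hopf superalgebra by declaring them primitive. Graded $E$-modules form a monoidal category $\mathcal S$, with
\[\partial_i(v\otimes w)=\partial_iv\otimes w+(-1)^{|v|}v\otimes\partial_iw.\]
This is the category of modules over the $8$-dimensional Hopf algebra $E\rtimes k^{\Z/2\Z}$. So $\mathcal S=\MM^H$, where from now on $H$ is the dual of this Hopf algebra.

The graded tensor product $E\otimes E$ acts on $V\otimes W$ by $(e\otimes e')(v\otimes w)=(-1)^{|e'||v|}ev\otimes e'w$. Put
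\[\mathcal R=(1-\partial_1\otimes\partial_2)(1-\partial_2\otimes\partial_1),\qquad c=\tau\circ\mathcal R.\]
In characteristic different from $2$, the Hopf algebra $H$ is the one usually called $E(2)$, and the following braiding belongs to the family described in \cite{PVO}.

\begin{lemma}
The maps $c$ form a symmetric braiding on $\mathcal S$. Thus $H$ is cotriangular.
\end{lemma}

\begin{proof}
The element $\mathcal R$ is even in the supercommutative algebra $E\otimes E$, hence central. So $c$ is a natural morphism in $\mathcal S$. Because $\partial_1^2=\partial_2^2=0$, each factor $\rho$ of $\mathcal R$ satisfies
\[(\Delta\otimes\id)(\rho)=\rho_{13}\rho_{23},\qquad(\id\otimes\Delta)(\rho)=\rho_{13}\rho_{12}.\]
By centrality $\mathcal R$ satisfies the same identities, and these are the hexagon axioms. Finally $\tau(\mathcal R)=(1+\partial_2\otimes\partial_1)(1+\partial_1\otimes\partial_2)=\mathcal R^{-1}$, so $c^2=\id$. Symmetric braidings on $\MM^H$ correspond to cotriangular structures on $H$.
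\end{proof}

\subsection{Double covers of commutative Hopf algebras}

\begin{prop}\label{prop:cover}
Let $C$ be an ordinary commutative Hopf algebra and let $y,z,w\in C$ be primitive. The commutative algebra
\[A=C[x]/(x^2-yz-w)=C\oplus Cx\]
is a Hopf algebra in $(\mathcal S,c)$, for a structure that extends the one of $C$ and makes $x$ primitive.
\end{prop}

\begin{proof}
Put $f=yz+w$. Declare $C$ even and $Cx$ odd, and set
\[\partial_1(b+b'x)=b'y,\qquad\partial_2(b+b'x)=b'z\qquad(b,b'\in C).\]
All the composites $\partial_i\partial_j$ vanish. Both maps are odd derivations. The only case to check is a product of two odd elements, where
\[\partial_1(bx)\,b'x-bx\,\partial_1(b'x)=0=\partial_1(bb'f),\]
and likewise for $\partial_2$. So $A$ is an algebra in $\mathcal S$.

If one of $a,a'\in A$ lies in $C$, then $c(a\otimes a')=a'\otimes a$. Hence $C\otimes C$ is a central subalgebra of the braided tensor product algebra $A\otimes_cA$. On the other hand $\mathcal R(x\otimes x)=x\otimes x+y\otimes z+z\otimes y$, so
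\[c(x\otimes x)=-x\otimes x+y\otimes z+z\otimes y.\]
In $A\otimes_cA$ we therefore have
\begin{align*}
(x\otimes1+1\otimes x)^2&=f\otimes1+1\otimes f+x\otimes x+c(x\otimes x)\\
&=f\otimes1+1\otimes f+y\otimes z+z\otimes y=\Delta_C(f).
\end{align*}
So $\Delta_C$ extends to an algebra map $\Delta:A\to A\otimes_cA$ with $x$ primitive. Since $\varepsilon(f)=0$, the counit extends to an algebra map with $\varepsilon(x)=0$. Explicitly,
\[\Delta(bx)=b_{(1)}x\otimes b_{(2)}+b_{(1)}\otimes b_{(2)}x\qquad(b\in C).\]
This exhibits $A$ as the tensor product of the coalgebras $C$ and $k1\oplus kx$, so $\Delta$ is coassociative and counital. The maps $\Delta$ and $\varepsilon$ are even. They commute with $\partial_1$, because $\varepsilon(y)=0$ and
\[\partial_1\Delta(bx)=b_{(1)}y\otimes b_{(2)}+b_{(1)}\otimes b_{(2)}y=\Delta(by).\]
The same holds for $\partial_2$. Thus $A$ is a bialgebra in $\mathcal S$.

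Define $S(b+b'x)=S_C(b)-S_C(b')x$. This is a morphism in $\mathcal S$, since $S_C(y)=-y$ and $S_C(z)=-z$. The antipode axioms hold on $C$. On $Cx$ we have
\[(S*\id)(bx)=-S_C(b_{(1)})x\,b_{(2)}+S_C(b_{(1)})b_{(2)}x=0,\]
and similarly $(\id*S)(bx)=0$.
\end{proof}

\subsection{Homological properties}

\begin{theorem}\label{thm:examples}
Let $H$ be the $8$-dimensional cotriangular Hopf algebra above.
\begin{enumerate}
\item Over any field $k$, the algebra
\[A=k[x,y,z]/\big(x^2-y(z+1)\big)\]
is a Hopf algebra in $\MM^H$ with
\[\pd_A(\kl)=2,\qquad\gd(A)=\cd(A)=\infty.\]
\item Let $k$ be imperfect of characteristic $p$, and let $t\in k\setminus k^p$. The algebra
\[A=k[x,y,z,u]/\big(x^2-y(z+1)-u^p-tz^p\big)\]
is a Hopf algebra in $\MM^H$ with
\[\pd_A(\kl)=\gd(A)=3,\qquad\cd(A)=\infty.\]
\end{enumerate}
In both cases the generators are primitive.
\end{theorem}

\begin{proof}
We use the following classical facts. If $\mathfrak m$ is a maximal ideal of a polynomial algebra $P$ and $0\ne F\in\mathfrak m$, then $(P/F)_{\mathfrak m}$ is regular if and only if $F\notin\mathfrak m^2$. The projective dimension of $P/\mathfrak m$ over $P/F$ equals the Krull dimension of this local ring if it is regular, and is infinite otherwise. The global dimension of $P/F$ is the supremum of these projective dimensions.

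(1) Apply Proposition \ref{prop:cover} to $C=k[y,z]$, with $y,z$ primitive and $w=y$. The polynomial $F=x^2-y(z+1)$ does not lie in $(x,y,z)^2$, so $\pd_A(\kl)=2$. It lies in $(x,y,z+1)^2$, so $\gd(A)=\infty$, and hence $\cd(A)=\infty$.

(2) Apply Proposition \ref{prop:cover} to $C=k[y,z,u]$, with $y,z,u$ primitive, and to the primitive element $w=y+u^p+tz^p$. Let $F$ be the defining polynomial of $A$. As $t\notin k^p$, the field $k$ has a derivation $D$ with $D(t)=1$. Let $D$ act on polynomials through their coefficients. Then
\[D(F)=-z^p,\qquad\frac{\partial F}{\partial y}=-(z+1),\]
and these two elements generate the unit ideal. Any derivation maps $\mathfrak m^2$ into $\mathfrak m$, so $F$ lies in the square of no maximal ideal. Thus $A$ is regular, and $\pd_A(\kl)=\gd(A)=3$.

Let $k'=k(s)$ with $s^p=t$. Over $k'$ we have
\[F=x^2-y(z+1)-(u+sz)^p\in(x,\,y,\,z+1,\,u+sz)^2,\]
so $A\otimes k'$ has infinite global dimension. A projective bimodule resolution of $A$ extends to one of the $k'$-algebra $A\otimes k'$. Hence $\cd(A)\ge\gd(A\otimes k')=\infty$.
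\end{proof}

\begin{rmq}
Adding primitive variables to $C$ gives examples of the first kind with $\pd_A(\kl)=d$ for every $d\ge2$, and of the second kind for every $d\ge3$. By (G1) and Theorem \ref{thm:gorenstein}, the five Gorenstein dimensions of these algebras all equal $d$. The trivial module of the cone is of type FP although the cone is not smooth, so the hypothesis on $H$ cannot be dropped from Corollary \ref{cor:smooth} either.
\end{rmq}

Together with Proposition \ref{prop:perfect}, the second example settles the comparison of $\cd$ and $\gd$ for algebras that are finite over an affine central subalgebra.

\begin{cor}
For a field $k$, the following are equivalent.
\begin{enumerate}
\item The field $k$ is perfect.
\item The equality $\cd(A)=\gd(A)$ holds for every Hopf algebra $A$ in a Yetter--Drinfeld category over $k$ that is a finite module over a finitely generated central subalgebra.
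\end{enumerate}
\end{cor}

We do not know whether the finiteness condition in (2) can be removed. By Theorem \ref{thm:dichotomy}, the question is whether a braided Hopf algebra over a perfect field can have finite global dimension and infinite Hochschild dimension.

\end{document}
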